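\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator*{\einf}{einf}
\DeclareMathOperator*{\esup}{esup}
\DeclareMathOperator{\cutoff}{cutoff}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\GL}[1]{\Gamma^{(L)}\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rb}{\overline{R}}

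\title{\bf A short proof of the elliptic Harnack inequalities for mixed local and nonlocal $p$-energy forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Yu proved weak and strong elliptic Harnack inequalities for mixed local and nonlocal $p$-energy forms from the Poincar\'e inequality, the cutoff Sobolev inequality and two conditions on the jump measure. We give a short proof of their theorem, which also removes the assumption of reverse volume doubling. The Caccioppoli inequality is obtained by hole-filling, so the cutoff Sobolev inequality does not have to be self-improved. One De Giorgi iteration and one logarithmic estimate then yield both Harnack inequalities, directly for unbounded functions.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the elliptic Harnack inequality for $p$-energies that have both a local part and a jump part. In $\mathbb{R}^n$, the estimate
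\[
\esup_{B}u\le C\einf_{B}u\qquad\text{for non-negative solutions $u$ in $2B$}
\]
is due to Moser \cite{Mos61} for uniformly elliptic equations in divergence form. It extends to equations of $p$-Laplace type; see \cite{Tru67}.

For a nonlocal equation, the values of $u$ outside $2B$ matter, and the right-hand side must include a \emph{tail} of the negative part of $u$. Inequalities of this form were proved by Kassmann \cite{Kas11} for $p=2$, and by Di Castro, Kuusi and Palatucci \cite{DCKP14} and Cozzi \cite{Coz17} for $p\in(1,\infty)$. Garain and Kinnunen \cite{GK22} treated the mixed equation $-\Delta_pu+(-\Delta_p)^su=0$.

On Riemannian manifolds, volume doubling and the Poincar\'e inequality suffice \cite{Gri91,SC92}. On fractals there may be no cutoff functions with bounded gradient, and the cutoff Sobolev inequality \cite{BB04,AB15} takes their place. Harnack inequalities under hypotheses of this kind were obtained by Grigor'yan, Hu and Lau \cite{GHL15} for strongly local Dirichlet forms, by Chen, Kumagai and Wang \cite{CKW19} for pure jump forms, by Hu and Yu \cite{HY23} for Dirichlet forms without killing, and by Yang \cite{Yan25a} for strongly local $p$-energies. More recently, Eriksson-Bique \cite{Eri26} and Murugan \cite{Mur26} derived the cutoff Sobolev inequality from capacity bounds, in the local and the stable-like case respectively. These two works concern the verification of that hypothesis, whereas we are concerned with the passage from it to the Harnack inequalities.

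For mixed forms and all $p\in(1,\infty)$, this passage is the main theorem of Chen and Yu \cite[Theorem 1.1]{CY25}. To our knowledge, theirs is the only proof in this generality. We give a simpler proof of the following slightly stronger statement, whose terms are defined in Section \ref{s.pre}.

\begin{theorem}\label{t.main}
Let $(M,d,m)$ be a complete metric measure space satisfying \eqref{VD}, and let $(\sE,\sF)$ be a mixed local and nonlocal $p$-energy form on it, $p\in(1,\infty)$. Then
\begin{align}
\eqref{CS}+\eqref{PI}+\eqref{TJ}&\Longrightarrow\eqref{wEH},\label{e.weak}\\
\eqref{CS}+\eqref{PI}+\eqref{TJ}+\eqref{UJS}&\Longrightarrow\eqref{sEH}.\label{e.strong}
\end{align}
\end{theorem}

\begin{remark}
Theorem \ref{t.main} compares with \cite[Theorem 1.1]{CY25} as follows.
\begin{enumerate}[(a)]
\item The conclusions are the same. In particular, the functions may be unbounded and may change sign outside the ball.
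\item As there, \eqref{CS}, \eqref{PI} and \eqref{UJS} are needed only below a scale $\Rb$, and the jump measure in \eqref{e.weak} need not have a density.
\item Reverse volume doubling, which is assumed there, is not needed.
\end{enumerate}
\end{remark}

The proof in \cite{CY25} begins with a long self-improvement of \eqref{CS}, which makes the constant $\eta$ in \eqref{CS} small and inserts the weight $\phi^p$ into the energy term. It continues through Faber--Krahn and Sobolev inequalities, two De Giorgi iterations, the John--Nirenberg inequality and a separate tail estimate. Unbounded functions are reached by approximation with harmonic extensions. Three changes shorten this route.

First, we test a subharmonic function $w$ against $\phi w_+$, with the cutoff $\phi$ to the first power. The error term does not involve the energy of $w_+$ inside the ball where $\phi=1$, and this is true of the jump part as well. Hole-filling therefore gives the Caccioppoli inequality from \eqref{CS} as it stands, however large $\eta$ is.

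Second, we run the De Giorgi iteration once, for possibly unbounded subharmonic functions with a tail bound, and we apply \eqref{PI} directly on small balls. The resulting lemma of growth gives the lower bound for superharmonic functions, the local boundedness of harmonic functions, and their upper bound.

Third, a single test function controls both the energy of $\log u$ and the tail of $u_+$. With the lemma of growth it shows that $\log u$ has bounded \emph{lower} oscillation, and exponential integrability of such functions has a short direct proof.

The individual tools are classical. Hole-filling is due to Widman \cite{Wid71}, and the accompanying iteration lemma to Giaquinta and Giusti \cite{GG82}. They were used on metric spaces in \cite{KSh01} and for nonlocal minimizers in \cite{Coz17}, in both cases with Lipschitz cutoffs. The level-set iteration is De Giorgi's \cite{DG57}. The logarithmic test function is Moser's, and its nonlocal version appears in \cite{DCKP16}. Its combination with a lemma of growth follows \cite{GHL15,HY23,CY25}. Our contribution is the use of hole-filling in place of the self-improvement of \eqref{CS}, and the economy of the rest of the argument. We quote only the basic calculus of $p$-energy forms (Proposition \ref{p.calc}), which underlies the statement of the theorem, and textbook real and functional analysis.

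Section \ref{s.pre} fixes the framework. Section \ref{s.func} contains two covering arguments. We prove \eqref{e.weak} in Section \ref{s.weak} and \eqref{e.strong} in Section \ref{s.strong}. Appendix \ref{a.calc} extends the calculus to unbounded functions, and Appendix \ref{a.ineq} proves two elementary inequalities.

\begin{notation}
The following conventions are in force throughout.
\begin{enumerate}[(1)]
\item Balls are open and come with a center and a radius. If $B=B(x,r)$, then $cB:=B(x,cr)$. Once a point $x_0$ is fixed, $B_t:=B(x_0,t)$.
\item We write $f_B:=\fint_Bf\dif m$. The symbols $\esup$, $\einf$ and ``a.e.''\ refer to $m$.
\item We put $f_\pm:=\max(\pm f,0)$, $Df(x,y):=f(x)-f(y)$ and $\Phi(t):=|t|^{p-2}t$, with $\Phi(0)=0$.
\item A constant is \emph{structural} if it depends only on $p$ and on the constants in the hypotheses. Unless stated otherwise, $C$ is structural and may change from line to line.
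\end{enumerate}
\end{notation}

\section{Preliminaries}\label{s.pre}

\subsection{Mixed local and nonlocal \texorpdfstring{$p$}{p}-energy form}

Let $m$ be a Radon measure on a complete separable metric space $(M,d)$. A \emph{$p$-energy form} is a functional $\sE$ on a subspace $\sF\subset L^p(M,m)$ such that $\sE^{1/p}$ is a seminorm.

\begin{definition}[\cite{CY25}]
A $p$-energy form $(\sE,\sF)$ is \emph{mixed local and nonlocal} if the following hold.
\begin{enumerate}[(1)]
\item $\sF$ is complete in the norm $(\sE(f)+\|f\|_{L^p}^p)^{1/p}$, and $\sF\cap C_c(M)$ is dense in $\sF$ and uniformly dense in $C_c(M)$. Moreover $\sE(f\wedge g)+\sE(f\vee g)\le\sE(f)+\sE(g)$ for $f,g\in\sF\cap L^\infty$.
\item There is a symmetric Radon measure $j$ on the complement of the diagonal in $M\times M$ such that $\sE^{(L)}(f):=\sE(f)-\iint|Df|^p\dif j$ is a $p$-energy form on $\sF\cap C_c(M)$ that is strongly local, is Markovian, and satisfies the $p$-Clarkson inequality.
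\end{enumerate}
\end{definition}

Set $\sF':=\sF+\mathbb{R}$, where adding a constant changes no energy, and put $\sE(f;g):=\frac1p\frac{\mathrm d}{\mathrm dt}\sE(f+tg)|_{t=0}$. Functions in $\sF'$ are always taken quasi-continuous, and relations between them are meant quasi-everywhere (q.e.). For $U$ open, $\sF(U)$ consists of the $f\in\sF$ that vanish outside $U$.

We use the definition through the following standard calculus, which involves none of the hypotheses of Theorem \ref{t.main}. It is due to Sasaya \cite{Sas25}, Kajino and Shimizu \cite{KS25} and Yang \cite{Yan25b}, and is set out for mixed forms in \cite[Section 2.1 and Appendix A]{CY25}. The identities in (3) are stated there for bounded functions; Appendix \ref{a.calc} removes that restriction.

\begin{proposition}\label{p.calc}
Each $f\in\sF'$ has a finite energy measure $\GL{f}$ of mass $\sE^{(L)}(f)$, and $\GL{\cdot}(A)^{1/p}$ is a seminorm for every Borel set $A$. The derivative $\GL{f;g}:=\frac1p\frac{\mathrm d}{\mathrm dt}\GL{f+tg}|_{t=0}$ is a signed measure, linear in $g$, with $\GL{f;f}=\GL{f}$. Moreover:
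\begin{enumerate}[\upshape(1)]
\item Lipschitz functions operate on $\sF'$, and those vanishing at $0$ operate on $\sF(U)$. The space $\sF'\cap L^\infty$ is an algebra, in which $\sF(U)\cap L^\infty$ is an ideal. An inequality between functions of $\sF'$ that holds a.e.\ on an open set holds q.e.\ there. Sets of zero capacity are null for $m$, for $\GL{f}$ and for the marginals of $j$.
\item $\sE(f;g)=\GL{f;g}(M)+\iint\Phi(Df)Dg\dif j$. For Borel functions $\xi,\zeta\ge0$,
\[
\int\xi^{p-1}\zeta\dif|\GL{f;g}|\le\Big(\int\xi^p\dif\GL{f}\Big)^{1-1/p}\Big(\int\zeta^p\dif\GL{g}\Big)^{1/p}.
\]
\item \textup{(Locality)} $\GL{f}(\{f=c\})=0$ for every $c\in\mathbb{R}$.

\textup{(Chain rule)} If $\Psi$ is Lipschitz and piecewise $C^1$, then
\[
\mathrm{d}\GL{f;\Psi(g)}=\Psi'(g)\dif\GL{f;g},\qquad \mathrm{d}\GL{\Psi(f)}=|\Psi'(f)|^p\dif\GL{f}.
\]

\textup{(Leibniz rule)} If $g,h$ are bounded, then $\mathrm{d}\GL{f;gh}=g\dif\GL{f;h}+h\dif\GL{f;g}$.
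\end{enumerate}
\end{proposition}

For $U$ open, define
\begin{gather*}
\sE_U(f;g):=\GL{f;g}(U)+\iint_{U\times U}\Phi(Df)Dg\dif j,\qquad \sE_U(f):=\sE_U(f;f),\\
\int_U\xi\dif\Gamma_U\langle f\rangle:=\int_U\xi\dif\GL{f}+\iint_{U\times U}\xi(x)|Df(x,y)|^p\dif j(x,y).
\end{gather*}
Locality and the symmetry of $j$ give
\begin{equation}\label{e.split}
\sE(f;\psi)=\sE_U(f;\psi)+2\iint_{U\times U^c}\psi(x)\,\Phi(f(x)-f(y))\dif j(x,y),\qquad\psi\in\sF(U).
\end{equation}

\subsection{List of conditions}

Fix $\Rb\in(0,\operatorname{diam}M]$. \emph{Volume doubling} means that
\begin{equation}\label{VD}\tag{VD}
0<m(2B)\le C_{\mathrm{VD}}\,m(B)<\infty\quad\text{for every ball $B$}.
\end{equation}
We also fix a \emph{scale function} $W(x,r)$. It is increasing in $r$, and for some $0<\beta_1\le\beta_2$,
\[
C^{-1}\Big(\frac Rr\Big)^{\beta_1}\le\frac{W(x,R)}{W(y,r)}\le C\Big(\frac Rr\Big)^{\beta_2}\quad\text{whenever $0<r\le R$ and $d(x,y)\le R$}.
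\]
Write $W(B):=W(x,r)$ for $B=B(x,r)$. Under \eqref{VD} there is a structural $\alpha>0$ such that, if $B$ has radius $r$, $x\in3B$ and $0<h\le r$, then
\begin{equation}\label{e.scale}
\frac{m(B)}{m(B(x,h))}\le C\Big(\frac rh\Big)^{\alpha},\qquad
C^{-1}\Big(\frac rh\Big)^{\beta_1}\le\frac{W(B)}{W(x,h)}\le C\Big(\frac rh\Big)^{\beta_2}.
\end{equation}
We put $N:=\alpha+\beta_2$. The set $\cutoff(U,V)$ consists of the $\phi\in\sF$ with $0\le\phi\le1$, $\phi=1$ on $U$ and $\phi=0$ outside $V$.

\begin{definition}
The \emph{cutoff Sobolev inequality} holds if there are $\eta,C>0$ with the following property. For all $x_0\in M$ and $s,h>0$ with $s+2h<\Rb$, some $\phi\in\cutoff(B_s,B_{s+h})$ satisfies, with $\Omega:=B_{s+2h}$,
\begin{equation}\label{CS}\tag{CS}
\int_\Omega|f|^p\dif\Gamma_\Omega\langle\phi\rangle\le\eta\,\sE_\Omega(f)+\sup_{x\in\Omega}\frac{C}{W(x,h)}\int_\Omega|f|^p\dif m,\qquad f\in\sF'\cap L^\infty.
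\end{equation}
The \emph{Poincar\'e inequality} holds if there are $C>0$ and $\kappa\ge1$ such that, for all balls $B$ of radius less than $\Rb/\kappa$,
\begin{equation}\label{PI}\tag{PI}
\int_B|f-f_B|^p\dif m\le C\,W(B)\,\sE_{\kappa B}(f),\qquad f\in\sF'\cap L^\infty.
\end{equation}
\end{definition}

Truncation does not increase $\sE_{\kappa B}$, so \eqref{PI} extends to all $f\in\sF'$.

\begin{definition}
The \emph{tail condition} on the jump measure is\footnote{The complement is missing from the displayed definition in \cite{CY25}. It is present where the condition is used there.}
\begin{equation}\label{TJ}\tag{TJ}
\mathrm{d}j(x,y)=J(x,\mathrm{d}y)\dif m(x),\qquad J(x,B(x,h)^c)\le\frac{C}{W(x,h)}\quad(x\in M,\ h>0).
\end{equation}
\emph{Upper jumping smoothness} holds if $\mathrm{d}j=J(x,y)\dif m(x)\dif m(y)$ and there are $C>0$ and $\sigma\in(0,1)$ such that, for every $h\in(0,\sigma\Rb)$,
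\begin{equation}\label{UJS}\tag{UJS}
J(x,y)\le C\fint_{B(x,h)}J(z,y)\dif m(z)\quad\text{for a.e.\ $(x,y)$ with $d(x,y)\ge2h$}.
\end{equation}
\end{definition}

A function $u\in\sF'$ is \emph{superharmonic} in an open set $U$ if $\sE(u;\psi)\ge0$ for all $0\le\psi\in\sF(U)$. It is \emph{subharmonic} if $-u$ is superharmonic, and \emph{harmonic} if it is both. We use two kinds of tails:
\[
T_{U,V}(f):=\esup_{x\in U}\Big(\int_{V^c}|f(y)|^{p-1}J(x,\mathrm{d}y)\Big)^{\frac1{p-1}},\qquad
\tau_h[f](x):=\int_{B(x,h)^c}f_+(y)^{p-1}J(x,\mathrm{d}y).
\]

\begin{definition}
The \emph{weak elliptic Harnack inequality} holds if there are $q,\delta,\sigma\in(0,1)$ and $C\ge1$ such that, whenever $x_0\in M$, $R<\sigma\Rb$, $0<r\le\delta R$, and $u\in\sF'$ is non-negative and superharmonic in $B_R$,
\begin{equation}\label{wEH}\tag{wEH}
\Big(\fint_{B_r}u^q\dif m\Big)^{1/q}\le C\Big(\einf_{B_r}u+W(B_r)^{\frac1{p-1}}\,T_{\frac12B_R,B_R}(u_-)\Big).
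\end{equation}
The \emph{strong elliptic Harnack inequality} holds if there are such constants $\delta,\sigma,C$ for which every $u\in\sF'$ that is non-negative and harmonic in $B_R$ satisfies
\begin{equation}\label{sEH}\tag{sEH}
\esup_{B_r}u\le C\Big(\einf_{B_r}u+W(B_r)^{\frac1{p-1}}\,T_{\frac12B_R,B_R}(u_-)\Big).
\end{equation}
\end{definition}

From now on \eqref{VD}, \eqref{CS}, \eqref{PI} and \eqref{TJ} are assumed.

\section{Functional inequalities}\label{s.func}

\subsection{Poincar\'e inequality for functions with small support}

The first lemma uses the covering by which Faber--Krahn and Sobolev inequalities are usually derived from \eqref{PI}; compare \cite{Gri91,SC92}. We apply it only to functions whose support is already small, and this is why reverse volume doubling is not needed.

\begin{lemma}\label{l.small}
There are structural constants $c_0,C>0$ with the following property. Let $B=B(x_0,r)$ with $2r<\Rb$, let $r\le s<t\le2r$, and let $0<\rho\le(t-s)/(\kappa r)$. If $f\in\sF'$ and $m(B_t\cap\{f\ne0\})\le c_0\rho^\alpha m(B)$, then
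\[
\int_{B_s}|f|^p\dif m\le C\rho^{\beta_1}W(B)\,\sE_{B_t}(f).
\]
\end{lemma}

\begin{proof}
Take a maximal $\rho r$-separated set $\{x_i\}\subset B_s$ and put $U_i:=B(x_i,\rho r)$. The balls $U_i$ cover $B_s$. The balls $\kappa U_i$ lie in $B_t$ and have bounded overlap by \eqref{VD}, so $\sum_i\sE_{\kappa U_i}(f)\le C\sE_{B_t}(f)$.

If $c_0$ is small, \eqref{e.scale} shows that $f$ vanishes on at least half of each $U_i$. Hence $m(U_i)|f_{U_i}|^p\le2\int_{U_i}|f-f_{U_i}|^p\dif m$. By \eqref{PI} and \eqref{e.scale},
\[
\int_{U_i}|f|^p\dif m\le C\int_{U_i}|f-f_{U_i}|^p\dif m\le C\rho^{\beta_1}W(B)\,\sE_{\kappa U_i}(f).
\]
Now sum over $i$.
\end{proof}

\subsection{Functions of bounded lower oscillation}

The class in the next lemma was introduced by Coifman and Rochberg \cite{CR80}. The proof is the stopping-time argument of John and Nirenberg \cite{JN61}, which is short for this class. It uses the $5r$-covering lemma and the Lebesgue differentiation theorem for doubling measures \cite[Chapter 1]{Hei01}.

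\begin{lemma}\label{l.blo}
Let $K\ge1$ and $g\in L^1(B(x_0,2r))$. Suppose that
\begin{equation}\label{e.blo}
g_B\le\einf_Bg+K\quad\text{for every $B=B(z,s)$ with $d(z,x_0)+s\le2r$}.
\end{equation}
Then $\fint_{B_r}e^{qg}\dif m\le7\exp(q\einf_{B_r}g)$ for some $q\in(0,1)$ depending only on $K$ and $C_{\mathrm{VD}}$.
\end{lemma}

\begin{proof}
Write $\ell(B):=\einf_Bg$ and $L:=2KC_{\mathrm{VD}}^5$. Let $\sB$ be the family of balls $B(z,s)$ with $d(z,x_0)+2s\le2r$. We prove by induction on $n\ge0$ that
\begin{equation}\label{e.decay}
m\big(B\cap\{g>\ell(B)+n(L+K)\}\big)\le2^{-n}m(B)\quad\text{for all }B\in\sB.
\end{equation}
The case $n=0$ is trivial.

Fix $B=B(z,s)\in\sB$ and put $E:=2B\cap\{g>\ell(B)+L\}$. Since $\ell(B)\ge\ell(2B)$, Chebyshev's inequality and \eqref{e.blo} for $2B$ give $m(E)\le\frac12C_{\mathrm{VD}}^{-5}m(2B)$. In particular, $m(E)<m(B(y,s/10))$ for every $y\in B$.

Let $y\in B$ be a Lebesgue point of $g$ with $g(y)>\ell(B)+L+K$. By \eqref{e.blo}, $\ell(B(y,t))>\ell(B)+L$ for all small $t$. Let $t_y$ be the largest number of the form $2^{-k}s/10$, $k\ge0$, with this property. Then $B(y,t_y)\subset E$ up to a null set, so $t_y\ne s/10$. By maximality,
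\[
\ell(B(y,5t_y))\le\ell(B(y,2t_y))\le\ell(B)+L.
\]
Choose disjoint balls $B(y_i,t_{y_i})$ such that the balls $U_i:=B(y_i,5t_{y_i})$ cover all these points $y$. Then $U_i\in\sB$ and $\sum_im(U_i)\le C_{\mathrm{VD}}^3m(E)\le\frac12m(B)$. Up to a null set,
\[
B\cap\{g>\ell(B)+(n+1)(L+K)\}\subset\bigcup_i\big(U_i\cap\{g>\ell(U_i)+n(L+K)\}\big),
\]
which gives the induction step.

Finally, choose $q$ with $e^{q(L+K)}=3/2$ and apply \eqref{e.decay} to $B_r$. The average of $e^{q(g-\ell(B_r))}$ over $B_r$ is at most $1+\sum_{n\ge0}(3/2)^{n+1}2^{-n}=7$.
\end{proof}

\section{Proof of the weak elliptic Harnack inequality}\label{s.weak}

\subsection{Caccioppoli inequality}

\begin{definition}
Let $A\ge1$ and $B=B(x_0,r)$ with $2r<\Rb$. We write $w\in\sS(B,A)$ if $w\in\sF'$ is subharmonic in $2B$ and
\begin{equation}\label{e.class}
\esup_{2B}\tau_h[w]\le\frac{A}{W(B)}\Big(\frac rh\Big)^N\quad\text{for all }0<h\le r.
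\end{equation}
\end{definition}

This class is preserved under subtracting a positive constant and under dividing by a constant $k\ge1$.

\begin{proposition}\label{p.cac}
Let $w\in\sS(B,A)$ and $f:=w_+$. For $r\le a<b\le2r$,
\[
\sE_{B_a}(f)\le\frac{CA}{W(B)}\Big(\frac r{b-a}\Big)^N\int_{B_b}(f^p+f)\dif m.
\]
\end{proposition}

\begin{proof}
Put $F(t):=\sE_{B_t}(f)\le\sE(f)<\infty$. Let $a\le s<t\le b$ and $h:=(t-s)/2$. Take $\phi\in\cutoff(B_s,B_{s+h})$ from \eqref{CS}, so that $\Omega=B_t$. For $n\ge1$, put $g:=f\wedge n$ and $\psi:=\phi g\in\sF(B_t)$.

We first note that $\sE(f;\psi)\le\sE(w;\psi)\le0$. Indeed, $f=w$ on $\{w>0\}$ and $\psi=0$ on $\{w\le0\}$, so the local parts agree. The jump integrands also agree unless, up to symmetry, $w(x)>0\ge w(y)$. In that case $D\psi\ge0$ and $Df\le Dw$.

Since $\Phi(f(x)-f(y))\ge-f(y)^{p-1}$, and $d(x,y)\ge h$ for $x\in B_{s+h}$ and $y\notin B_t$, formula \eqref{e.split} now gives
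\begin{equation}\label{e.c1}
\sE_{B_t}(f;\phi g)\le2\int_{B_t}f\,\tau_h[w]\dif m\le\frac{2A}{W(B)}\Big(\frac rh\Big)^N\int_{B_t}f\dif m.
\end{equation}
By the Leibniz rule and the identity $D(\phi g)=\phi(y)Dg+g(x)D\phi$, the left-hand side equals $P+Q$, where
\begin{align*}
P&:=\int_{B_t}\phi\dif\GL{f;g}+\iint_{B_t\times B_t}\phi(y)\,\Phi(Df)Dg\dif j,\\
Q&:=\int_{B_t}g\dif\GL{f;\phi}+\iint_{B_t\times B_t}g(x)\,\Phi(Df)D\phi\dif j.
\end{align*}
We have $\GL{f;g}=\GL{g}$ and $\Phi(Df)Dg\ge|Dg|^p$, so $P\ge\sE_{B_s}(g)$.

The key point is that $\phi$ is constant on $B_s$, so neither $B_s$ nor $B_s\times B_s$ contributes to $Q$. The energy of $f$ on the remaining sets is exactly $F(t)-F(s)$. By H\"older's inequality, Young's inequality and \eqref{CS}, there is $K=K(p,\eta)>0$ such that
\begin{align*}
|Q|&\le\big(F(t)-F(s)\big)^{1-1/p}\Big(\int_{B_t}g^p\dif\Gamma_{B_t}\langle\phi\rangle\Big)^{1/p}\\
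&\le K\big(F(t)-F(s)\big)+\frac1{2\eta}\int_{B_t}g^p\dif\Gamma_{B_t}\langle\phi\rangle\\
&\le K\big(F(t)-F(s)\big)+\frac12F(t)+\frac{C}{W(B)}\Big(\frac rh\Big)^{\beta_2}\int_{B_t}f^p\dif m.
\end{align*}
Insert these bounds in \eqref{e.c1} and let $n\to\infty$, so that $\sE_{B_s}(g)\uparrow F(s)$. Moving $KF(s)$ to the left, we obtain
\[
F(s)\le\frac{K+\frac12}{K+1}\,F(t)+\frac{CA}{W(B)}\Big(\frac r{t-s}\Big)^N\int_{B_b}(f^p+f)\dif m.
\]
Lemma \ref{l.abs} finishes the proof.
\end{proof}

\subsection{Lemma of growth}

\begin{lemma}\label{l.growth}
For every $A\ge1$ there is $\gamma(A)>0$, depending only on $A$ and the structural constants, such that
\[
w\in\sS(B,A)\quad\text{and}\quad\fint_{2B}w_+^p\dif m\le\gamma(A)\qquad\Longrightarrow\qquad w\le1\ \text{ a.e.\ in }B.
\]
\end{lemma}

\begin{proof}
For $n\ge0$, put
\[
r_n:=(1+2^{-n})r,\qquad f_n:=(w-1+2^{-n})_+,\qquad Y_n:=\frac1{m(B)}\int_{B_{r_n}}f_n^p\dif m,
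\]
and $r_n':=(r_n+r_{n+1})/2$. Where $f_{n+1}>0$ we have $f_n>2^{-n-1}$. Hence
\[
\one_{\{f_{n+1}>0\}}\le2^{(n+1)p}f_n^p,\qquad f_{n+1}^p+f_{n+1}\le2^{(n+1)p}f_n^p.
\]
The second inequality and Proposition \ref{p.cac} give
\[
W(B)\,\sE_{B_{r_n'}}(f_{n+1})\le CA\,2^{n(N+p)}\,Y_n\,m(B).
\]
The first one bounds the measure of the support of $f_{n+1}$. Thus Lemma \ref{l.small}, with $s=r_{n+1}$ and $t=r_n'$, shows that for $0<\rho\le2^{-n-2}/\kappa$,
\begin{equation}\label{e.step}
2^{(n+1)p}\,Y_n\le c_0\rho^\alpha\quad\Longrightarrow\quad Y_{n+1}\le C_1A\,2^{n(N+p)}\rho^{\beta_1}\,Y_n,
\end{equation}
where $C_1$ is structural.

Choose $\theta\in(0,\frac12]$ with $2^{N+p}\theta^{\beta_1}\le1$, and then $\rho_0\in(0,\frac1{4\kappa}]$ with $C_1A\rho_0^{\beta_1}\le2^{-p}\theta^\alpha$. We use \eqref{e.step} with $\rho=\rho_0\theta^n$. Its premise holds for $n=0$ if $\gamma(A)$ is small. If the premise holds for $n$, then $Y_{n+1}\le2^{-p}\theta^\alpha Y_n$, so it holds for $n+1$. Therefore $Y_n\to0$, and $\int_B(w-1)_+^p\dif m=0$.
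\end{proof}

\subsection{Logarithmic lemma}\label{ss.log}

Let $u\in\sF'$ be non-negative and superharmonic in $B_R=B(x_0,R)$, where $R<\Rb$, and let $0<r\le R/(32\kappa)$. We may assume that $T:=T_{\frac12B_R,B_R}(u_-)$ is finite. Fix
\[
\lambda>W(B_r)^{\frac1{p-1}}\,T\qquad\text{and put}\qquad v:=u_++\lambda.
\]
Then $\log v\in\sF'$ and $v^{1-p}\in\sF'\cap L^\infty$, because both are Lipschitz functions of $u$.

Call a ball $B=B(z,s)$ \emph{admissible} if $d(z,x_0)\le4r$ and $s\le4\kappa r$. Such a ball satisfies $3B\subset\frac12B_R$ and $W(B)\le CW(B_r)$. Since $u_-$ vanishes in $B_R$, it follows that
\begin{equation}\label{e.neg}
\int_Mu_-(y)^{p-1}J(x,\mathrm{d}y)\le T^{p-1}\le\frac{C\lambda^{p-1}}{W(B)}\quad\text{for a.e.\ }x\in3B.
\end{equation}

The second term in the next estimate will be used in Section \ref{s.strong}.

\begin{lemma}\label{l.log}
For every admissible ball $B$,
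\[
\sE_B(\log v)+\iint_{B\times(3B)^c}\Big(\frac{u_+(y)}{v(x)}\Big)^{p-1}\dif j(x,y)\le C\,\frac{m(B)}{W(B)}.
\]
\end{lemma}

\begin{proof}
Take $\phi\in\cutoff(B,2B)$ from \eqref{CS}, so that $\Omega=3B$. The choice $f=1$ in \eqref{CS} gives $\sE_{3B}(\phi)\le Cm(B)/W(B)$. We use \eqref{e.split} with $U=3B$ and $\psi:=\phi^pv^{1-p}$.

In $3B$ we have $v=u+\lambda$. By the Leibniz and chain rules, followed by the inequalities of H\"older and Young,
\begin{align*}
\GL{u;\psi}(3B)&=-(p-1)\int_{3B}\Big(\frac\phi v\Big)^p\dif\GL{v}+p\int_{3B}\Big(\frac\phi v\Big)^{p-1}\dif\GL{v;\phi}\\
&\le-\frac{p-1}2\int_{3B}\phi^p\dif\GL{\log v}+2^{p-1}\GL{\phi}(3B).
\end{align*}
Lemma \ref{l.ineq} is the corresponding bound for the jump integrand on $3B\times3B$. Together they give
\begin{equation}\label{e.l1}
\sE_{3B}(u;\psi)\le-\frac{p-1}2\,\sE_B(\log v)+2^{p-1}\sE_{3B}(\phi).
\end{equation}

Now let $x\in2B$ and $y\notin3B$. Considering the cases $u(y)\ge2v(x)$ and $u(y)<2v(x)$ separately, we find
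\[
\Phi(u(x)-u(y))\le\big(v(x)+u_-(y)\big)^{p-1}+v(x)^{p-1}-\big(u_+(y)/2\big)^{p-1}.
\]
Multiply by $\psi(x)$ and integrate, using $v\ge\lambda$, \eqref{TJ} and \eqref{e.neg}. The result is
\begin{equation}\label{e.l2}
\iint_{3B\times(3B)^c}\psi(x)\Phi(Du)\dif j\le C\,\frac{m(B)}{W(B)}-2^{1-p}\iint_{B\times(3B)^c}\Big(\frac{u_+(y)}{v(x)}\Big)^{p-1}\dif j.
\end{equation}
Since $\sE(u;\psi)\ge0$, the lemma follows from \eqref{e.split}, \eqref{e.l1} and \eqref{e.l2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}-\eqref{e.weak}]
We check that $g:=\log v$ satisfies \eqref{e.blo} with a structural constant $K$. Let $B=B(z,s)$ with $d(z,x_0)+s\le2r$, and put $c:=g_{2B}$. The ball $2\kappa B$ is admissible, so \eqref{PI} and Lemma \ref{l.log} give
\begin{equation}\label{e.bmo}
\fint_{2B}|g-c|^p\dif m\le C.
\end{equation}
In particular $g_B\le c+C$. It is therefore enough to find a structural $L>0$ such that $v\ge a/2$ a.e.\ in $B$, where $a:=e^{c-L}$.

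This is clear if $a\le\lambda$. If $a>\lambda$, consider
\[
w:=2\Big(1-\frac{u+\lambda}{a}\Big).
\]
This function is subharmonic in $2B$, and $w_+\le2+2u_-/\lambda$ on $M$. By \eqref{TJ}, \eqref{e.neg} and \eqref{e.scale}, we have $w\in\sS(B,A)$ for a structural $A$ that does not depend on $L$. In $2B$ we have $w_+\le2\cdot\one_{\{g<c-L\}}$, so \eqref{e.bmo} gives $\fint_{2B}w_+^p\dif m\le CL^{-p}$. Choose $L$ so that this is at most $\gamma(A)$. By Lemma \ref{l.growth}, $w\le1$ a.e.\ in $B$, that is, $v\ge a/2$.

Lemma \ref{l.blo} now provides a structural $q\in(0,1)$ such that
\[
\Big(\fint_{B_r}u^q\dif m\Big)^{1/q}\le\Big(\fint_{B_r}v^q\dif m\Big)^{1/q}\le7^{1/q}\Big(\einf_{B_r}u+\lambda\Big).
\]
Letting $\lambda\downarrow W(B_r)^{1/(p-1)}T$ proves \eqref{wEH}, with $\delta=1/(32\kappa)$ and any $\sigma\in(0,1)$.
\end{proof}

\section{Proof of the strong elliptic Harnack inequality}\label{s.strong}

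In this section we also assume \eqref{UJS}. Let $R<\sigma\Rb$ with $\sigma$ from that condition, let $0<r\le R/(64\kappa)$, and let $u\in\sF'$ be non-negative and harmonic in $B_R$. We keep the notation $T$, $\lambda$, $v$ of Subsection \ref{ss.log}.

\subsection{Tail estimate}

Bounding the tail of $u_+$ by a local supremum goes back to \cite{DCKP14}, and \eqref{UJS} is used below as in \cite[Section 5.1]{CY25}. The integrated estimate that this requires is already contained in Lemma \ref{l.log}.

\begin{lemma}\label{l.tail}
For every $h\in(0,2r]$ and a.e.\ $x\in B_{4r}$,
\begin{equation}\label{e.tail}
\tau_h[u](x)\le\frac{C}{W(x,h)}\Big(\esup_{B(x,h)}v\Big)^{p-1}.
\end{equation}
Moreover, $u$ is essentially bounded in $B_{2r}$.
\end{lemma}

\begin{proof}
The ball $U:=B(x,h/3)$ is admissible, and $3U=B(x,h)$. By \eqref{UJS} and Tonelli's theorem, for a.e.\ $x\in B_{4r}$,
\begin{equation}\label{e.avg}
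\tau_h[u](x)\le\frac{C}{m(U)}\iint_{U\times(3U)^c}u_+(y)^{p-1}\dif j(z,y).
\end{equation}
By Lemma \ref{l.log}, the double integral is at most $C(\esup_Uv)^{p-1}m(U)/W(U)$. This proves \eqref{e.tail}.

For the second assertion, insert in \eqref{e.avg} the crude bound
\[
u_+(y)^{p-1}\le C\big(1+|u(z)|^p+|u(z)-u(y)|^p\big).
\]
By \eqref{TJ},
\[
\tau_h[u](x)\le\frac{C}{m(U)}\Big(\frac1{W(x,h)}\int_{B_{5r}}(1+|u|^p)\dif m+\sE(u)\Big).
\]
In view of \eqref{e.scale} and $N=\alpha+\beta_2$, this shows that $u\in\sS(B_{2r},A)$ for some finite $A$, which may depend on $u$ and on the ball. For all large $k$ we then have $u/k\in\sS(B_{2r},A)$ and $\fint_{B_{4r}}(u/k)^p\dif m\le\gamma(A)$. Lemma \ref{l.growth} gives $u\le k$ a.e.\ in $B_{2r}$.
\end{proof}

\subsection{From (wEH) to (sEH)}

The last step is the usual absorption of a supremum, as in \cite{DCKP14,CKW19,CY25}.

\begin{proof}[Proof of Theorem \ref{t.main}-\eqref{e.strong}]
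Let $q$ be the exponent in \eqref{wEH}, and put
\[
H:=\Big(\fint_{B_{2r}}u^q\dif m\Big)^{1/q},\qquad S(t):=\esup_{B_t}v\quad(r\le t\le2r).
\]
By Lemma \ref{l.tail}, $\lambda\le S(t)\le S(2r)<\infty$.

Let $r\le s<t\le2r$, $z\in B_s$ and $B:=B(z,(t-s)/3)$, so that $3B\subset B_t$. By \eqref{e.tail} and \eqref{e.scale}, the function $w:=2u/S(t)$ belongs to $\sS(B,A)$ for a structural $A$. Lemma \ref{l.growth} leaves two possibilities. Either $u\le S(t)/2$ a.e.\ in $B$, or
\[
\gamma(A)<\fint_{2B}w^p\dif m\le2^p\fint_{2B}\Big(\frac{u}{S(t)}\Big)^q\dif m\le C\Big(\frac r{t-s}\Big)^{\alpha}\Big(\frac{H}{S(t)}\Big)^q.
\]
In the first case $\esup_Bv\le\frac12S(t)+\lambda$. In the second case $\esup_Bv\le S(t)\le C(r/(t-s))^{\alpha/q}H$. Countably many such balls $B$ cover $B_s$, and therefore
\[
S(s)\le\frac12S(t)+C\Big(\frac r{t-s}\Big)^{\alpha/q}(H+\lambda).
\]
Lemma \ref{l.abs} gives $S(r)\le C(H+\lambda)$. Since $2r\le R/(32\kappa)$, we may apply \eqref{wEH} on $B_{2r}$ to get $H\le C(\einf_{B_r}u+\lambda)$. Hence
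\[
\esup_{B_r}u\le C\Big(\einf_{B_r}u+\lambda\Big).
\]
Letting $\lambda\downarrow W(B_r)^{1/(p-1)}T$ proves \eqref{sEH} with $\delta=1/(64\kappa)$.
\end{proof}

\appendix

\section{The calculus for unbounded functions}\label{a.calc}

We deduce Proposition \ref{p.calc}(3) from its version for bounded functions. Let $f\in\sF$ and $f_n:=((-n)\vee f)\wedge n$. The $p$-Clarkson inequality is preserved under sums of forms, so $\sF$ is uniformly convex. Since $f_n\to f$ in $L^p$ and $\|f_n\|_{\sF}\le\|f\|_{\sF}$, we have $f_n\to f$ weakly in $\sF$, and hence strongly. Thus
\[
\GL{f}(\{f=c\})=\lim_{n\to\infty}\GL{f_n}(\{f_n=c\})=0,
\]
which is locality.

By locality and the seminorm property, the restriction of $\GL{f;g}$ to a Borel set depends only on the values of $f$ and $g$ on that set. On $\{|f|<n,\ |g|<n\}$ we may therefore replace $f$ and $g$ by their truncations in the chain and Leibniz rules. These sets exhaust $M$ up to a set of zero capacity.

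\section{Useful inequalities}\label{a.ineq}

\begin{lemma}[\cite{GG82}]\label{l.abs}
Let $F\colon[a,b]\to[0,\infty)$ be bounded, and let $\theta\in(0,1)$, $\nu>0$ and $Z\ge0$. If
\[
F(s)\le\theta F(t)+Z(t-s)^{-\nu}\quad\text{for all }a\le s<t\le b,
\]
then $F(a)\le C(\theta,\nu)\,Z(b-a)^{-\nu}$.
\end{lemma}

\begin{proof}
Choose $\omega\in(0,1)$ with $\omega^\nu>\theta$, and put $s_i:=b-\omega^i(b-a)$. Iteration gives
\[
F(a)\le\theta^nF(s_n)+Z(1-\omega)^{-\nu}(b-a)^{-\nu}\sum_{i=0}^{n-1}(\theta\omega^{-\nu})^i.
\]
Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{l.ineq}
For $a,b\ge0$ and $X,Y>0$,
\[
\Phi(X-Y)\Big(\frac{a^p}{X^{p-1}}-\frac{b^p}{Y^{p-1}}\Big)\le-\frac{p-1}2\,(a\wedge b)^p\Big|\log\frac XY\Big|^p+2^{p-1}|a-b|^p.
\]
\end{lemma}

\begin{proof}
The case $X=Y$ is trivial, so by symmetry we may assume $X=e^{2t}Y$ with $t>0$. The left-hand side is then $(1-e^{-2t})^{p-1}(a^p-e^{2(p-1)t}b^p)$. Convexity, with weights $e^{-t}$ and $1-e^{-t}$, gives
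\[
a^p\le(b+|a-b|)^p\le e^{(p-1)t}b^p+(1-e^{-t})^{1-p}|a-b|^p.
\]
So the left-hand side is at most
\[
-(2\sinh t)^{p-1}\big(e^{(p-1)t}-1\big)b^p+(1+e^{-t})^{p-1}|a-b|^p.
\]
Now use $\sinh t\ge t$ and $e^{(p-1)t}-1\ge(p-1)t$.
\end{proof}

\end{document}
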